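\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unconditional uniqueness for the doubly parabolic\\ Keller--Segel system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that nonnegative weak solutions of the doubly parabolic Keller--Segel system are unique and smooth in the critical space $\C([0,T),L^1(\R^2))$, assuming only that the flux $u\nabla v$ is integrable. The mass is arbitrary, and the initial density may be a measure with small atoms.
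\end{abstract}

\section{Introduction}

This paper deals with the initial value problem for the doubly parabolic Keller--Segel system in $\R^2$:
\begin{equation}\tag{KS}\label{KS}
\begin{array}{rclcl}
\partial_t u&=&\Delta u-{\rm div}\,(u\nabla v)&\mbox{ in }&(0,T)\times\R^2,\\
\tau\,\partial_t v&=&\Delta v-\gamma v+u&\mbox{ in }&(0,T)\times\R^2.
\end{array}
\end{equation}
Here $u\ge0$ is the density of a population of cells and $v$ is the concentration of the chemical that they emit and follow. The constants $\tau>0$ and $\gamma\ge0$ are fixed, and $(u_0,v_0)$ are the initial data. The limit case $\tau=0$ is the parabolic--elliptic system.

For $\gamma=0$, solutions are mapped to solutions by
\[
u_\lambda(t,x)=\lambda^2u(\lambda^2t,\lambda x),\qquad v_\lambda(t,x)=v(\lambda^2t,\lambda x).
\]
The conserved mass $\int u$ is therefore critical, and the natural assumptions on the data are $u_0\in L^1(\R^2)$ and $\nabla v_0\in L^2(\R^2)$. For such data, a fixed point argument gives a local smooth solution. It is unique among solutions satisfying auxiliary bounds on quantities such as $t^{1-1/p}\|u(t)\|_p$, see \cite{Bil,BGK,CEM,Hos}. Uniqueness of bounded solutions is proved in \cite{CLM}. For weak solutions, the closest earlier result is due to Carrapatoso and Mischler \cite{CM}. They take data with finite entropy and finite logarithmic moment, and prove uniqueness among solutions with bounded free energy and integrable dissipation.

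None of these conditions is needed to write down the equations: it is enough that $u\nabla v$ be integrable. Weak solutions that carry no entropy bound do occur, for instance as subsequential limits of the particle systems of Fournier and Toma\v sevi\'c \cite{FT1,FT2}. One is thus led to ask for uniqueness in the class
\begin{equation}\label{eq:class}
0\le u\in\C([0,T),L^1(\R^2)),\qquad u\nabla v\in L^1_{\rm loc}\bigl((0,T);L^1(\R^2)^2\bigr).
\end{equation}
This is the counterpart for \eqref{KS} of the uniqueness theorem of Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT} for the Navier--Stokes equations. To our knowledge it was open, even for smooth data of small mass. The flux lies only in $L^1$, where singular integral estimates fail. Moreover, the symmetrization of the nonlinearity that is available when $\tau=0$ (see \cite{SS}) is lost, because $\nabla v$ depends on the whole past of $u$.

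We prove uniqueness in \eqref{eq:class} with two tools. The first is a two-particle estimate, which uses the sign of $u$. It bounds $\iiint u(t,x)u(t,y)|x-y|^{-1}$ in terms of $\|u\nabla v\|_{L^1}$. Estimates of this kind go back to the interaction Morawetz inequality \cite{CKSTT}, and were used for Keller--Segel particles by Fournier and Jourdain \cite{FJ}. The idea of comparing the delayed interaction with an instantaneous one is due to \cite{FT1}. What we add is a differential inequality with respect to the spatial scale. It shows that the estimate improves itself for \emph{every} weak solution, and puts the flux in $L^p$ for some $p>1$. The second tool is maximal regularity, which can be applied once this endpoint is passed. We use it as in Monniaux \cite{Mon} and Brandolese and Monniaux \cite{BM}: the drift is split into a small critical part and a bounded part, and one linear operator is inverted in two spaces.

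The method gives more than uniqueness in \eqref{eq:class}. Continuity in $L^1$ can be dropped, the initial density can be a measure with small atoms, and a weak solution can be singular only at times when it has an atom of a definite size.

Our threshold for the atoms is not claimed to be optimal. Some restriction is to be expected, since for large $\tau$ there are distinct self-similar solutions with the same mass \cite{BCD}. Sign-changing solutions and higher dimensions are not covered by our argument.

\section{Statement of the main results}

Let $G_s(x)=(4\pi s)^{-1}e^{-|x|^2/(4s)}$. Throughout, $u_0$ is a nonnegative measure on $\R^2$ of finite mass $M$, and $v_0$ is a tempered distribution such that $\nabla G_s*v_0$ is bounded for every $s>0$. For a nonnegative finite measure $\mu$, and for $v_0$, we set
\[
\alpha(\mu)=\sup_{x\in\R^2}\mu(\{x\}),\qquad
\kappa(v_0)=\limsup_{s\to0}\sqrt s\,\|\nabla G_s*v_0\|_\infty .
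\]
Note that $\kappa(v_0)=0$ if $\nabla v_0\in L^p$ with $2\le p\le\infty$, or if $v_0$ is bounded and uniformly continuous.

The second equation of \eqref{KS} is linear and we solve it by Duhamel's formula, so that
\begin{equation}\label{eq:v}
\nabla v(t)=e^{-\gamma t/\tau}\,\nabla G_{t/\tau}*v_0+\int_0^{t/\tau}e^{-\gamma\sigma}\,\nabla G_\sigma*u(t-\tau\sigma)\dd\sigma .
\end{equation}
We call \emph{weak solution} on $[0,T)$ a narrowly continuous curve $u$ of nonnegative finite measures, with $u(0)=u_0$ and $u(t)\in L^1(\R^2)$ for almost every $t$, such that
\[
f:=u\nabla v\in L^1\bigl((t_1,t_2)\times\R^2\bigr)\quad\text{for all }0<t_1<t_2<T,
\]
and $\partial_tu=\Delta u-{\rm div}\,f$ in the sense of distributions on $(0,T)\times\R^2$. By a cut-off argument, test functions that are bounded together with their derivatives are admissible. Hence $u(t)$ has mass $M$ for all $t$, and for $0<t_0<t<T$,
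\begin{equation}\label{eq:duh}
u(t)=e^{(t-t_0)\Delta}u(t_0)+D_{t_0}f(t),\qquad
D_{t_0}g(t):=-\int_{t_0}^te^{(t-s)\Delta}{\rm div}\,g(s)\dd s .
\end{equation}

Here is our main result.

\begin{theorem}\label{th:uni}
There exists $\eps_0>0$, depending only on $\tau$, with the following property. Let $u_1$ and $u_2$ be weak solutions on $[0,T)$ with the same data $(u_0,v_0)$. If $\kappa(v_0)<\eps_0$ and $\alpha(u_1(t))<\eps_0$ for all $t\in[0,T)$, then
\[
u_1=u_2 .
\]
In particular, if $u_0\in L^1(\R^2)$ and $\nabla v_0\in L^2(\R^2)^2$, there is at most one solution in the class \eqref{eq:class}.
\end{theorem}

No assumption is made on $u_2$. Thus every weak solution agrees with the classical one for as long as the latter exists. For example, let $\tau=1$, let $u_0\ge0$ be integrable with the critical mass $8\pi$, and let $0\le v_0\in L^1\cap\dot H^1$ be nonzero. A global solution in the class \eqref{eq:class} exists by \cite[Proposition~3.1 and Theorem~1.1]{Hos}, and it is the only weak solution. The same holds for the global solutions of mass less than $8\pi$ studied in \cite{CC,CM}.

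The proof goes through a regularity theorem. We say that $t_*\in(0,T)$ is a \emph{regular time} if $\|u(t)\|_\infty$ is bounded for $t$ near $t_*$. Near such a time $\nabla v$ is bounded by \eqref{eq:v}, and $(u,v)$ is smooth by the usual parabolic bootstrap.

\begin{theorem}\label{th:reg}
Let $u$ be a weak solution on $[0,T)$.
\begin{itemize}
\item[i)] A time $t_*\in(0,T)$ is regular as soon as $\alpha(u(t_*))<\eps_0$.
\item[ii)] The times that are not regular form a relatively closed subset of $(0,T)$ whose $\frac12$-dimensional Hausdorff measure is zero.
\end{itemize}
\end{theorem}

Finally, solutions exist for all the data allowed in Theorem~\ref{th:uni}.

\begin{theorem}\label{th:ex}\mbox{}
\begin{itemize}
\item[i)] If $\alpha(u_0)<\eps_0$ and $\kappa(v_0)<\eps_0$, there exist $T>0$ and a weak solution on $[0,T)$ for which all positive times are regular.
\item[ii)] If $u_0\in L^1(\R^2)$ and $\kappa(v_0)=0$, this solution belongs to the class \eqref{eq:class}, and $t\|u(t)\|_\infty\to0$ as $t\to0$.
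\end{itemize}
\end{theorem}

In Sections~\ref{sec:two} and~\ref{sec:max}, $C$ denotes absolute constants. In Sections~\ref{sec:uni} and~\ref{sec:ex} it may also depend on $\tau$. The letter $K$ denotes finite constants that may depend on the solution and on any parameter already fixed.

\section{A two-particle estimate}\label{sec:two}

In this section $u$ is a weak solution, and our aim is to improve the integrability of its flux $f$. We measure local mass by
\[
[\mu]_r=\sup_{x\in\R^2}\int e^{-|x-y|^2/(4r)}\,|\mu|({\rm d}y),\qquad r>0 .
\]
This norm is nondecreasing in $r$. We will use repeatedly that
\begin{equation}\label{eq:basic}
|\nabla G_s|\le Cs^{-1/2}G_{2s},\qquad
[\varphi*\mu]_r\le\|\varphi\|_1[\mu]_r,\qquad
\|G_s*|\mu|\,\|_\infty\le\frac{[\mu]_r}{4\pi s}\quad(0<s\le r).
\end{equation}

\begin{lemma}\label{lem:mass}
Let $t_*\in[0,T)$ and $m>\alpha(u(t_*))$. There exists $r>0$ such that $[u(t)]_{2r}\le m$ for all $t$ in a neighbourhood of $t_*$ in $[0,T)$.
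\end{lemma}

\begin{proof}
Let $r_n\to0$ and $x_n\in\R^2$. Along a subsequence, $x_n$ either converges or tends to infinity. Then $e^{-|x_n-y|^2/(4r_n)}\to0$ for all $y$ except at most one. By Fatou's lemma, $\lim_{r\to0}[u(t_*)]_r\le\alpha(u(t_*))$. Fix $r$ with $[u(t_*)]_{2r}<m$. Narrow convergence of nonnegative measures is uniform on bounded equi-Lipschitz families of test functions, so $t\mapsto[u(t)]_{2r}$ is continuous.
\end{proof}

Fix $I=(t_1,t_2)$ with $0<t_1<t_2<T$, and write $\iint$ for integrals over $I\times\R^2$. We introduce
\[
B(s)=\iint u\,(G_s*u)=\int_I\|G_{s/2}*u(t)\|_2^2\dd t,\qquad
N(\rho)=\int_0^\rho s^{-1/2}B(s)\dd s .
\]
The function $B$ is finite, smooth and nonincreasing on $(0,\infty)$. In particular,
\begin{equation}\label{eq:BN}
\rho^{1/2}B(\rho)\le\tfrac12N(\rho).
\end{equation}
Since $\int_0^\infty s^{-1/2}G_s(x)\dd s$ is a multiple of $|x|^{-1}$, the quantity $N$ is a truncation of the interaction integral mentioned in the introduction.

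\begin{proposition}\label{prop:mor}
For all $\rho>0$, $N(\rho)$ is finite and
\begin{equation}\label{eq:mor}
\tfrac12N(\rho)-\rho N'(\rho)\le CM^2\rho^{1/2}+C\rho\iint|f|\,(G_{2\rho}*u).
\end{equation}
\end{proposition}

\begin{proof}
Fix $s>0$ and let $w=G_{s/2}*u$. Then $\partial_tw=\Delta w-{\rm div}\,(G_{s/2}*f)$, and the right-hand side belongs to $L^1(I;L^2)$. Therefore
\[
\frac12\frac{\rm d}{{\rm d}t}\|w\|_2^2+\|\nabla w\|_2^2=\int f\cdot(\nabla G_s*u)\dd x .
\]
We have $\int_I\|\nabla w\|_2^2\dd t=-B'(s)$ and $\|w(t_1)\|_2^2\le M^2/(4\pi s)$. As $u\ge0$, integration over $I$ gives
\begin{equation}\label{eq:Bprime}
-B'(s)\le\frac{M^2}{8\pi s}+\iint|f|\,(|\nabla G_s|*u).
\end{equation}
We multiply by $s^{1/2}$ and integrate over $(0,\rho)$. On the left, Tonelli's theorem yields
\[
\int_0^\rho s^{1/2}(-B'(s))\dd s=\frac12\int_0^\rho\sigma^{-1/2}\bigl(B(\sigma)-B(\rho)\bigr)\dd\sigma
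=\tfrac12N(\rho)-\rho^{1/2}B(\rho).
\]
On the right, the kernel that appears is bounded:
\[
\int_0^\rho s^{1/2}|\nabla G_s(x)|\dd s
\le e^{-|x|^2/(8\rho)}\int_0^\infty\frac{|x|}{8\pi s^{3/2}}\,e^{-|x|^2/(8s)}\dd s\le C\rho\,G_{2\rho}(x).
\]
Since $\rho\,G_{2\rho}*u\le CM$ and $f$ is integrable, we obtain $N(\rho)<\infty$. Then $\rho^{1/2}B(\rho)=\rho N'(\rho)$, and \eqref{eq:mor} follows.
\end{proof}

So far we have not used the formula for $\nabla v$. Assume now that, for some $m,r>0$,
\begin{equation}\label{eq:small}
[u(t)]_{2r}\le m\qquad\text{for all }t\in I .
\end{equation}
For $t\in I$, put $U_\sigma(t)=G_{2\sigma}*u(t-\tau\sigma)$ if $t-\tau\sigma>t_1$, and $U_\sigma(t)=0$ otherwise. In \eqref{eq:v}, the term containing $v_0$ is bounded on $I\times\R^2$. For $\sigma\ge\min\{r,(t-t_1)/\tau\}$ we use $\|\nabla G_\sigma*u\|_\infty\le CM\sigma^{-3/2}$. This gives a constant $K_0>0$ such that, on $I\times\R^2$,
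\begin{equation}\label{eq:split}
|\nabla v|\le K_0(t-t_1)^{-1/2}+Ch,\qquad h:=\int_0^r\sigma^{-1/2}U_\sigma\dd\sigma .
\end{equation}
For $0<\sigma\le r$ we have
\begin{equation}\label{eq:U}
\|U_\sigma(t)\|_1\le M,\qquad\|U_\sigma(t)\|_\infty\le\frac m\sigma,\qquad\iint u\,U_\sigma\le B(\sigma).
\end{equation}
The last bound is the one that removes the delay. To prove it, write
\[
\int u(t)\,G_{2\sigma}*u(t-\tau\sigma)\dd x=\int\bigl(G_\sigma*u(t)\bigr)\bigl(G_\sigma*u(t-\tau\sigma)\bigr)\dd x .
\]
The Cauchy--Schwarz inequality in $(t,x)$ then gives $\iint u\,U_\sigma\le B(2\sigma)\le B(\sigma)$.

\begin{proposition}\label{prop:gain}
There is an absolute constant $m_1>0$ such that, if \eqref{eq:small} holds with $m\le m_1$, then
\[
\iint u\,|\nabla v|^{3/2}<\infty\qquad\text{and}\qquad f\in L^{15/14}(I\times\R^2).
\]
\end{proposition}

\begin{proof}
Let $0<\rho\le r$. We estimate the last term of \eqref{eq:mor} by means of \eqref{eq:split}. The function $G_{2\rho}*u$ is bounded by $m/\rho$, and $\iint u\,(G_{2\rho}*u)\le B(\rho)$. Together with \eqref{eq:U}, this gives
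\[
\iint u\,U_\sigma\,(G_{2\rho}*u)\le\min\Bigl\{\frac m\rho B(\sigma),\ \frac m\sigma B(\rho)\Bigr\}.
\]
We use the first bound for $\sigma<\rho$ and the second for $\sigma>\rho$. By \eqref{eq:BN},
\[
\rho\iint u\,h\,(G_{2\rho}*u)\le mN(\rho)+2m\rho^{1/2}B(\rho)\le2mN(\rho).
\]
For the other term of \eqref{eq:split}, we cut the time integral at $t-t_1=\lambda\rho$, where $\lambda=(K_0/m)^2$. We obtain
\begin{align*}
\rho\iint K_0(t-t_1)^{-1/2}\,u\,(G_{2\rho}*u)
&\le CK_0M^2(\lambda\rho)^{1/2}+K_0\lambda^{-1/2}\rho^{1/2}B(\rho)\\
&\le K\rho^{1/2}+mN(\rho).
\end{align*}
Hence there is an absolute constant $C_1$ such that
\[
\tfrac12N(\rho)-\rho N'(\rho)\le C_1mN(\rho)+K\rho^{1/2},\qquad0<\rho\le r .
\]
Take $m_1=1/(8C_1)$. Then $(\rho^{-3/8}N)'\ge-K\rho^{-7/8}$. Integrating from $\rho$ to $r$, we find $N(\rho)\le K\rho^{3/8}$. By \eqref{eq:BN},
\begin{equation}\label{eq:decay}
B(\rho)\le K\rho^{-1/8},\qquad0<\rho\le r .
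\end{equation}

From \eqref{eq:U} and \eqref{eq:decay} we get $\iint u\,U_\sigma^{3/2}\le(m/\sigma)^{1/2}B(\sigma)\le K\sigma^{-5/8}$. Minkowski's inequality for the measure $u\dd x\dd t$ now gives
\[
\Bigl(\iint u\,h^{3/2}\Bigr)^{2/3}\le K\int_0^r\sigma^{-1/2}\,\sigma^{-5/12}\dd\sigma<\infty .
\]
As $(t-t_1)^{-1/2}\in L^{3/2}(I)$, the first assertion follows from \eqref{eq:split}.

Next, $\|G_s\|_{5/4}=Cs^{-1/5}$ and $\|\nabla G_s\|_{5/4}=Cs^{-7/10}$ both belong to $L^{5/4}(0,|I|)$. Since $f$ is integrable, formula \eqref{eq:duh} with $t_0=t_1$ and Young's inequality show that $u\in L^{5/4}(I\times\R^2)$. Finally,
\[
|f|=\bigl(u|\nabla v|^{3/2}\bigr)^{2/3}\,u^{1/3}
\]
is the product of a function in $L^{3/2}$ and a function in $L^{15/4}$. We conclude by H\"older's inequality, since $\frac23+\frac4{15}=\frac{14}{15}$.
\end{proof}

\begin{remark}
The integrability of $f$ enters this argument only through the finiteness of $N$. The bound \eqref{eq:decay} then comes from the differential inequality, with no approximation of the solution. This is why it applies to all weak solutions.
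\end{remark}

\section{An application of the maximal regularity}\label{sec:max}

We recall the following classical result, see \cite[Theorem~7.3]{Lem}.

\begin{theorem}[Maximal regularity]\label{th:max}
Let $1<a,p<\infty$. There is a constant $C_{a,p}$ such that, for every interval $J=(t_0,t_0')$ and every $g\in L^a(J;L^p(\R^2))$,
\[
\Bigl\|\nabla^2\int_{t_0}^te^{(t-s)\Delta}g(s)\dd s\Bigr\|_{L^a(J;L^p)}\le C_{a,p}\|g\|_{L^a(J;L^p)} .
\]
\end{theorem}

From now on, $p=\frac{15}{14}$ and $a\in\{p,16\}$. The Sobolev exponent of $p$ is $p^*=\frac{30}{13}$. Theorem~\ref{th:max} and the bound $\|\nabla G_s\|_1=Cs^{-1/2}$ give
\begin{equation}\label{eq:D}
\|\nabla D_{t_0}g\|_{L^a(J;L^p)}+|J|^{-1/2}\|D_{t_0}g\|_{L^a(J;L^p)}\le C\|g\|_{L^a(J;L^p)} .
\end{equation}

\begin{proposition}\label{prop:mult}
Assume \eqref{eq:small}. For all $t\in I$ and $w\in W^{1,p}(\R^2)$,
\[
\|w\,\nabla v(t)\|_p\le C\sqrt{mM}\,\|\nabla w\|_p+K_0(t-t_1)^{-1/2}\|w\|_p .
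\]
\end{proposition}

\begin{proof}
We estimate $h(t)$ in weak $L^2$ by the argument of Meyer \cite{Mey}. Given $\lambda>0$, cut the integral defining $h$ at $\sigma_0=(4m/\lambda)^2$. By \eqref{eq:U}, the part $\sigma>\sigma_0$ is bounded by $2m\sigma_0^{-1/2}=\lambda/2$. The part $\sigma<\sigma_0$ has $L^1$ norm at most $2M\sigma_0^{1/2}=8mM/\lambda$. Hence
\[
|\{h(t)>\lambda\}|\le16\,mM\lambda^{-2}.
\]
The H\"older and Sobolev inequalities in Lorentz spaces \cite{ON} then give
\[
\|h(t)w\|_p\le C\|h(t)\|_{L^{2,\infty}}\|w\|_{L^{p^*,p}}\le C\sqrt{mM}\,\|\nabla w\|_p .
\]
It remains to use \eqref{eq:split}.
\end{proof}

\begin{proposition}\label{prop:noatom}
If $t_*\in(0,T)$ and $u(t_*)$ has no atom, then $t_*$ is regular. In particular, almost every time is regular.
\end{proposition}

\begin{proof}
Let $0<m\le m_1$, to be chosen in terms of $M$. By Lemma~\ref{lem:mass}, \eqref{eq:small} holds for some $r$ on an interval $I=(t_1,t_2)$ containing $t_*$. By Proposition~\ref{prop:gain}, $f\in L^p(I;L^p)$. It follows from \eqref{eq:duh} and \eqref{eq:D} that $u(t_0)\in W^{1,p}(\R^2)$ for almost every $t_0\in I$.

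Take such a time $t_0$ in $(\frac{t_1+t_*}2,t_*)$, and an interval $J=(t_0,t_0')\subset I$ containing $t_*$. Consider the linear operator
\[
Lg=(D_{t_0}g)\,\nabla v .
\]
By Proposition~\ref{prop:mult} and \eqref{eq:D}, its norm on $L^a(J;L^p)$ is at most
\[
C\sqrt{mM}+CK_0(t_*-t_1)^{-1/2}|J|^{1/2}
\]
for both values of $a$. We first fix $m$ so that the first term is at most $\frac14$. This determines $r$, $I$ and $K_0$. We then take $J$ so short that the second term is at most $\frac14$.

Multiplying \eqref{eq:duh} by $\nabla v$, we obtain
\[
f-Lf=F\quad\text{on }J\times\R^2,\qquad F(t):=\bigl(e^{(t-t_0)\Delta}u(t_0)\bigr)\nabla v(t),
\]
and $F\in L^\infty(J;L^p)$ by Proposition~\ref{prop:mult}. We now argue as in \cite[Section~4]{BM}. The equation $g-Lg=F$ has a solution in $L^{16}(J;L^p)$, and it has only one solution in the larger space $L^p(J;L^p)$. Therefore $f\in L^{16}(J;L^p)$. By \eqref{eq:duh}, \eqref{eq:D} and the Sobolev embedding,
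\[
u\in L^{16}(J;L^{p^*}(\R^2)).
\]

This space is subcritical. Indeed,
\[
\|\nabla G_s*w\|_\infty\le Cs^{-14/15}\|w\|_{p^*},
\]
and $s^{-14/15}\in L^{16/15}(0,1)$. We use this in \eqref{eq:v} when $t-\tau\sigma>t_0$, and the bound $CM\sigma^{-3/2}$ otherwise. It follows that $\nabla v$ is bounded on $J'\times\R^2$ for every compact interval $J'\subset J$. Then $f\in L^{16}(J';L^{p^*})$. The same estimate, applied in \eqref{eq:duh} from the left endpoint of $J'$, shows that $u$ is bounded near $t_*$.
\end{proof}

\section{The proof of the uniqueness}\label{sec:uni}

Proposition~\ref{prop:noatom} is only qualitative. The next two lemmas turn it into a scale-invariant bound that does not involve the total mass. In both of them, $u$ is a weak solution, $t_*\in[0,T)$, and
\begin{equation}\label{eq:m}
\alpha(u(t_*))<m,\qquad\text{with in addition }\kappa(v_0)<m\text{ if }t_*=0 .
\end{equation}

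\begin{lemma}\label{lem:step}
There is an interval $J$, open in $[0,T)$ and containing $t_*$, such that whenever $\ell>0$ and $[t-\ell,t]\subset J$,
\begin{align}
\|e^{\ell\Delta}u(t-\ell)\|_\infty&\le m/\ell,\label{eq:heat}\\
\|\nabla v(t)\|_\infty&\le Cm\,\ell^{-1/2}+C\ell^{1/2}\sup_{s\in[t-\ell,t]}\|u(s)\|_\infty .\label{eq:drift}
\end{align}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:mass} and decrease $r$ if necessary. This gives $r$ and $J$, with $|J|\le r$, such that $[u(s)]_{2r}\le m$ for all $s\ge0$ at distance at most $\tau r$ from $J$. Then \eqref{eq:heat} follows from \eqref{eq:basic}.

In the integral of \eqref{eq:v}, the range $\sigma\le\ell/\tau$ contributes at most the last term of \eqref{eq:drift}. For $\ell/\tau<\sigma\le r$ the integrand is bounded by $Cm\sigma^{-3/2}$, and this range contributes at most $Cm\ell^{-1/2}$. What is left of \eqref{eq:v} is bounded by
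\[
\|\nabla G_{t/\tau}*v_0\|_\infty+CMr^{-1/2}.
\]
If $t_*>0$, this quantity is bounded near $t_*$, so it is at most $m\ell^{-1/2}$ once $J$ is short enough. If $t_*=0$ and $J$ is short enough, it is at most $Cmt^{-1/2}\le Cm\ell^{-1/2}$, by \eqref{eq:m}.
\end{proof}

\begin{lemma}\label{lem:sup}
There exists $m_2>0$, depending only on $\tau$, such that if \eqref{eq:m} holds with $m\le m_2$, then for all $t\in J$ with $t>\inf J$,
\begin{equation}\label{eq:kato}
\|u(t)\|_\infty\le\frac{8m}{t-\inf J},\qquad\|\nabla v(t)\|_\infty\le\frac{Cm}{\sqrt{t-\inf J}} .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u$ is bounded on $[t_0,t']\times\R^2$, where $[t_0,t']\subset J$ and $t_0>0$. Set
\[
\Lambda=\sup_{t_0<t\le t'}(t-t_0)\|u(t)\|_\infty<\infty .
\]
Let $0<\vartheta\le\frac14$, $t\in(t_0,t']$ and $\ell=\vartheta(t-t_0)$. On $[t-2\ell,t]$ we have $\|u\|_\infty\le A:=2\Lambda/(t-t_0)$. Formula \eqref{eq:duh} on $(t-\ell,t)$ and Lemma~\ref{lem:step} give
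\[
\|u(t)\|_\infty\le\frac m\ell+C\ell^{1/2}A\,\bigl(m\ell^{-1/2}+\ell^{1/2}A\bigr).
\]
Multiplying by $t-t_0$ and taking the supremum, we get
\[
\Lambda\le\frac m\vartheta+C_2(m+\vartheta\Lambda)\Lambda
\]
with $C_2=C_2(\tau)$. If $\Lambda>0$, the choice $\vartheta=\min\{\frac14,\frac1{4C_2\Lambda}\}$ yields
\[
\Lambda\le4m+\bigl(5C_2m+\tfrac14\bigr)\Lambda .
\]
With $m_2=1/(20C_2)$, we conclude that $\Lambda\le8m$.

Now let $t_0\in J$ be a regular time. Let $\bar t>t_0$ be the supremum of those $t'\in J$ for which $u$ is bounded on $[t_0,t']\times\R^2$. We have just shown that
\[
\|u(t)\|_\infty\le\frac{8m}{t-t_0}\qquad\text{for }t_0<t<\bar t .
\]
If $\bar t$ belonged to $J$, then $u(\bar t)$ would be bounded, by narrow continuity. By Proposition~\ref{prop:noatom}, $\bar t$ would be regular, which contradicts its definition. So the bound holds for all $t>t_0$ in $J$.

Regular times are dense, again by Proposition~\ref{prop:noatom}. We may thus let $t_0$ decrease to $\inf J$, as in Brezis \cite{Bre}, and we obtain the first inequality in \eqref{eq:kato}. The second is \eqref{eq:drift} with $\ell=\frac12(t-\inf J)$.
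\end{proof}

We take $\eps_0\le m_2$. It will be decreased twice more, each time in terms of $\tau$ only.

\begin{proof}[Proof of Theorem~\ref{th:reg}]
The first assertion is Lemma~\ref{lem:sup} with $m=\eps_0$.

Let us prove the second. The set $\Sigma$ of times that are not regular is closed in $(0,T)$ by definition, and it is Lebesgue-null by Proposition~\ref{prop:noatom}. By Proposition~\ref{prop:mor}, the function
\[
\Phi(t)=\|f(t)\|_1+\int_0^1s^{-1/2}\|G_{s/2}*u(t)\|_2^2\dd s
\]
is locally integrable on $(0,T)$. We claim that there is $c=c(\eps_0)>0$ such that
\begin{equation}\label{eq:lower}
\int_{t_*-\rho}^{t_*}\Phi(t)\dd t\ge c\sqrt\rho\qquad\text{for all }t_*\in\Sigma\text{ and }0<\rho<\min\{1,t_*\}.
\end{equation}
Indeed, $\alpha(u(t_*))\ge\eps_0$, so $\|G_\rho*u(t_*)\|_\infty\ge\eps_0/(4\pi\rho)$. Convolving \eqref{eq:duh} with $G_\rho$, we find, for $t_*-\rho<t<t_*$,
\[
\|G_\rho*u(t)\|_\infty\ge\frac{\eps_0}{4\pi\rho}-C\rho^{-3/2}\int_{t_*-\rho}^{t_*}\|f(s)\|_1\dd s .
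\]
If the last term exceeds $\eps_0/(8\pi\rho)$, then \eqref{eq:lower} holds. Otherwise, for all these $t$,
\[
\Phi(t)\ge2\sqrt\rho\,\|G_{\rho/2}*u(t)\|_2^2\ge C^{-1}\rho^{3/2}\|G_\rho*u(t)\|_\infty^2\ge c\rho^{-1/2},
\]
and \eqref{eq:lower} holds again.

Let $\Sigma'\subset\Sigma$ be compact. For small $\rho$, choose a maximal family of points of $\Sigma'$ at mutual distance at least $\rho$, and let $n$ be their number. Then $\Sigma'$ is covered by $n$ intervals of length $2\rho$. By \eqref{eq:lower}, $cn\sqrt\rho$ is at most the integral of $\Phi$ over the $\rho$-neighbourhood of $\Sigma'$. This integral tends to $0$ with $\rho$, because $\Sigma'$ is compact and null. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uni}]
We apply Lemma~\ref{lem:sup} to both solutions, with $t_*=0$ and $m=\eps_0$. There is $T_0>0$ such that
\[
t\|u_i(t)\|_\infty+\sqrt t\,\|\nabla v_i(t)\|_\infty\le C\eps_0,\qquad0<t<T_0,\quad i=1,2 .
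\]
In particular the fluxes are integrable up to $t=0$, and \eqref{eq:duh} holds with $t_0=0$. The differences $w=u_1-u_2$ and $z=v_1-v_2$ satisfy
\[
w=D_0\bigl(w\nabla v_1+u_2\nabla z\bigr).
\]
Let $W=\sup_{0<t<T_0}\|w(t)\|_1\le2M$. By \eqref{eq:v}, $\|\nabla z(s)\|_1\le C\sqrt s\,W$. Therefore
\begin{equation}\label{eq:contr}
\|w(t)\|_1\le C\int_0^t(t-s)^{-1/2}\Bigl(W\|\nabla v_1(s)\|_\infty+\sqrt s\,W\|u_2(s)\|_\infty\Bigr)\dd s\le C_3\eps_0W,
\end{equation}
with $C_3=C_3(\tau)$. We require $C_3\eps_0\le\frac12$. Then $W=0$.

Let $t_*\ge T_0$ be the supremum of the times up to which $u_1=u_2$, and suppose that $t_*<T$. By continuity $u_2(t_*)=u_1(t_*)$, so $\alpha(u_i(t_*))<\eps_0$ for $i=1,2$. By Theorem~\ref{th:reg}, $t_*$ is regular for both solutions. Hence $u_i$ and $\nabla v_i$ are bounded by a constant $K$ for $t$ near $t_*$. For small $\delta>0$, the computation \eqref{eq:contr}, started at $t_*$, gives
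\[
\sup_{[t_*,t_*+\delta]}\|w\|_1\le CK(\sqrt\delta+\delta)\sup_{[t_*,t_*+\delta]}\|w\|_1 .
\]
So $w$ vanishes on some interval beyond $t_*$, which is a contradiction. Thus $u_1=u_2$ on $[0,T)$.
\end{proof}

\section{Existence}\label{sec:ex}

It remains to prove Theorem~\ref{th:ex}. The construction is a fixed point argument of the usual kind, as in \cite{Bil,BGK,CEM}. We use the norms $[\,\cdot\,]_r$, so that the smallness condition bears on the atoms of $u_0$ and not on its mass.

Let $m=\eps_0$. Choose $r$ such that $[u_0]_{2r}\le m$, which is possible by the proof of Lemma~\ref{lem:mass}. Then choose $T\le\min\{r,\tau r\}$ such that $\|\nabla G_{t/\tau}*v_0\|_\infty\le m\sqrt{\tau/t}$ for $0<t<T$. For functions on $(0,T)\times\R^2$ we set
\[
\|w\|_X=\sup_t\bigl([w(t)]_{2r}+t\|w(t)\|_\infty\bigr),\qquad
\|w\|_{Y_\beta}=\sup_t\,t^\beta\|w(t)\|_1,\quad\beta\in\{0,\tfrac14\}.
\]
By \eqref{eq:basic}, $\|e^{t\Delta}u_0\|_X\le\frac32m$.

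\begin{proposition}\label{prop:lin}
There exists an absolute constant $\eta>0$ such that, if $\|b(t)\|_\infty\le\eta\,t^{-1/2}$ on $(0,T)$, the equation
\[
w=e^{t\Delta}u_0+D_0(bw)
\]
has a unique solution with $\|w\|_{Y_0}<\infty$. This solution is nonnegative, has mass $M$, and satisfies $\|w\|_X\le2m$.
\end{proposition}

\begin{proof}
We have $\int_0^t(t-s)^{-1/2}s^{-1/2-\beta}\dd s=Ct^{-\beta}$. Hence the map $w\mapsto D_0(bw)$ has norm at most $C\eta$ on $Y_0$ and on $Y_{1/4}$. In the same way, $[D_0(bw)(t)]_{2r}\le C\eta\|w\|_X$. Using \eqref{eq:basic} for $s<t/2$, we also get
\[
\|D_0(bw)(t)\|_\infty\le C\eta\|w\|_X\Bigl(\int_0^{t/2}t^{-3/2}s^{-1/2}\dd s+\int_{t/2}^t(t-s)^{-1/2}s^{-3/2}\dd s\Bigr)\le\frac{C\eta}t\|w\|_X .
\]
Choose $\eta$ so that the three operator norms are at most $\frac14$. The Neumann series gives existence, uniqueness and the bound in $X$. The mass is $M$ because $D_0(bw)(t)$ has integral zero.

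Let $w_\delta$ be the solution for the bounded drift $b\,\mathbf 1_{t>\delta}$. It is nonnegative by the maximum principle. Moreover,
\[
\|w-w_\delta\|_{Y_{1/4}}\le2\|D_0(b\,\mathbf 1_{t\le\delta}\,w)\|_{Y_{1/4}}\le C\delta^{1/4}\|w\|_{Y_0}.
\]
Letting $\delta\to0$, we obtain $w\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Let $E$ be the set of nonnegative functions $u$ with $\|u\|_{Y_0}\le M$ and $\|u\|_X\le2m$. It is complete for the distance of $Y_0$. For $u\in E$, define $\nabla v$ by \eqref{eq:v}. Cutting the integral at $\sigma=t/(2\tau)$, we find
\[
\|\nabla v(t)\|_\infty\le Cmt^{-1/2}.
\]
If $\eps_0$ is small enough in terms of $\tau$, Proposition~\ref{prop:lin} applies with $b=\nabla v$. Its solution defines an element $\Psi(u)$ of $E$. The computation \eqref{eq:contr} shows that
\[
\|\Psi(u_1)-\Psi(u_2)\|_{Y_0}\le Cm\bigl(\|\Psi(u_1)-\Psi(u_2)\|_{Y_0}+\|u_1-u_2\|_{Y_0}\bigr).
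\]
So $\Psi$ is a contraction if $\eps_0$ is small enough.

Let $u$ be its fixed point. Then $\|f(t)\|_1\le CmMt^{-1/2}$, and $u\in\C((0,T),L^1)$ by the integral equation. For every test function $\varphi$,
\[
|\langle D_0f(t),\varphi\rangle|\le CmM\sqrt t\,\|\nabla\varphi\|_\infty .
\]
Since $u\ge0$ has constant mass $M$, it follows that $u(t)\to u_0$ narrowly as $t\to0$. Thus $u$ is a weak solution. All positive times are regular, because $\|u\|_X<\infty$. This proves the first assertion.

If $u_0\in L^1$ and $\kappa(v_0)=0$, Lemma~\ref{lem:sup} applies at $t_*=0$ with arbitrarily small values of $m$. Hence
\[
t\|u(t)\|_\infty+\sqrt t\,\|\nabla v(t)\|_\infty\to0\qquad\text{as }t\to0 .
\]
Then $\|D_0f(t)\|_1\to0$, and so $u(t)\to u_0$ in $L^1(\R^2)$. This proves the second assertion.
\end{proof}

\end{document}
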